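# The optimal embedding bound for partial $k$-star decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(k)$ be the least integer such that every partial $k$-star decomposition of every $K_n$ embeds in a $k$-star decomposition of $K_{n+s}$ for some $0\le s\le f(k)$. De Vas Gunasekara and Horsley proved that $f(k)<\frac94k$ for odd $k$ and $f(k)<(6-2\sqrt2)k$ for even $k$. We determine $f(k)$ exactly for every $k\ge2$. It follows that $f(k)=2k-2$ for almost all $k$. For almost all $k$, nonempty partial decompositions need at most $(\frac54+o(1))k$ new vertices, and the constant $\frac54$ is best possible. The main new tool is an exact Turán theorem for packings of stars.

## 1. Introduction

Throughout, $k\ge2$. A *partial $k$-star decomposition* $\mathcal D$ of $K_n$ is a set of edge-disjoint copies of $K_{1,k}$ in $K_n$. Its *leave* is the spanning subgraph formed by the uncovered edges. We say that $\mathcal D$ *embeds in $K_N$* if $N\ge n$ and some $k$-star decomposition of $K_N$ contains $\mathcal D$.

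### Previous results

| Authors | $k$ odd | $k$ even |
|---|---|---|
| Hoffman and Roberts [2] | $f(k)\le7k-4$ | $f(k)\le8k-4$ |
| Noble and Richardson [3] | $f(k)\le3k-2$ | $f(k)\le4k-2$ |
| De Vas Gunasekara and Horsley [1] | $f(k)<\frac94k$ | $f(k)<(6-2\sqrt2)k$ |

Hoffman and Roberts conjectured that the best bound is around $2k$. The examples in [1] show that the last row is sharp up to $O(\sqrt k)$ when $k$ is a power of an odd prime or an odd power of $2$.

The later work I recall concerns the case $k=3$ (Noble and Nochumson) and the fewest stars in an uncompletable partial decomposition (De Vas Gunasekara and Horsley). To my knowledge, the bounds of [1] remain the best for general $k$, although I could not search the literature.

### New results

Call $N$ *admissible* if $N\ge2k$ and $k\mid\binom N2$. Let $N^+$ be the next admissible integer after $N$. The divisibility condition has period $P$, where $P=k$ for odd $k$ and $P=2k$ for even $k$. Put
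$$\Gamma(k)=\max\{N^+-N: N\text{ admissible}\}.$$

Let $T_a(n)$ be the complete $a$-partite graph of order $n$ with parts as equal as possible, and let $\tau_a(n)$ be its number of edges. Define
$$
g(n)=\begin{cases}
-1,&1\le n\le k,\\
2(n-k)-\big\lceil\sqrt{8(n-k)}\,\big\rceil,&k<n\le2k+1,\\
\max_{a\ge1}\big(\lfloor\tau_a(n)/k\rfloor-a\big),&n\ge2k.
\end{cases}
$$
The maximum is attained with $a\le n$. The proof of Corollary 5 shows that the formulas agree where they overlap. For admissible $N$, put
$$h(N)=\frac1k\binom N2-N,\qquad \nu(N)=\min\{n:g(n)>h(N)\}.$$
Both functions are nondecreasing, and $h(N)$ is an integer that is at least $-1$. Finally, let
$$B(k)=\max\{N^+-\nu(N): N\text{ admissible},\ N<4k+P\}.$$
All these quantities are given by finite arithmetic computations.

**Theorem 1.** We have $f(2)=3$ and $f(4)=9$. For every other $k\ge2$,
$$f(k)=\max\{\,2k-2,\ \ \Gamma(k)+k-1,\ \ B(k)\,\}.$$

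This gives sharp closed forms of the main theorem of [1].

**Theorem 2.**

(a) If $k$ is odd, then
$$f(k)\le\max\left\{2k-2,\ \left\lfloor\frac{9k-7}4-\sqrt{\frac{3k+5}2}\right\rfloor\right\},$$
with equality for every odd prime power $k$.

(b) If $k$ is even, then
$$f(k)\le\max\left\{3k-2,\ \left\lfloor6k-\sqrt{8k^2+6k}-\sqrt{2k}\right\rfloor\right\}.$$
If $k\ge8$ is a power of $2$, then $f(k)=\max\{3k-2,\,6k-\nu(4k+1)\}$, which equals this bound or is one less.

For typical $k$, the leading constants drop as well.

**Theorem 3.**

(a) If $n>k$, every partial $k$-star decomposition of $K_n$ embeds in $K_{n+s}$ for some $s<\frac54k+\Gamma(k)-1$. For every $k$, some nonempty partial decomposition requires $s\ge\frac54k-O(\sqrt k)$.

(b) For fixed $\eta>0$, at most $X/(\log X)^{1-o(1)}$ integers $k\le X$ have $\Gamma(k)>\eta k$.

(c) If $\Gamma(k)\le\frac34k$, then $f(k)=2k-2$. The number of $k\le X$ with $f(k)\ne2k-2$ is $X/(\log X)^{1+o(1)}$.

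Thus the Hoffman–Roberts conjecture, although false in general, holds in an exact form for a set of $k$ of density one.

## 2. Quoted results

We write $e(H)$ for the number of edges of $H$, $\alpha(H)$ for its independence number, and $\vee$ for the join. We use the following results.

**(A)** (Tarsi [4]; Yamamoto et al. [6].) For $N\ge2$, $K_N$ has a $k$-star decomposition if and only if $N$ is admissible.

**(B)** (Tarsi [5]; see [1, Theorem 8].) A graph $H$ of order $n$ with minimum degree at least $n/2+k-1$ and $k\mid e(H)$ has a $k$-star decomposition.

**(C)** ([1, Lemmas 11 and 12].) Let $n,s\ge k$, and let $L$ have order $n$ and maximum degree at most $k-1$. If $k\mid e(L\vee K_s)$ and $\alpha(L)\ge n+s-e(L\vee K_s)/k$, then $L\vee K_s$ has a $k$-star decomposition.

We also use Hall's theorem, Turán's theorem, the Caro–Wei bound $\alpha(L)\ge\sum_v1/(\deg_L(v)+1)$, and the standard estimates
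$$\Big(1-\frac1a\Big)\frac{n^2}2-\frac a8\le\tau_a(n)\le\Big(1-\frac1a\Big)\frac{n^2}2.\tag{1}$$

Orienting stars away from their centres shows that a graph has a $k$-star decomposition exactly when it has an orientation with all outdegrees divisible by $k$.

## 3. A Turán theorem for star packings

Let $p(n,a)$ be the largest number of edge-disjoint $k$-stars in a $K_{a+1}$-free graph of order $n$.

**Theorem 4.** For all $a\ge1$,
$$
p(n,a)=\begin{cases}
\lfloor2(n-k)(1-1/a)\rfloor,&k\le n\le2k,\\
\lfloor\tau_a(n)/k\rfloor,&n\ge2k.
\end{cases}
$$
The first formula also holds when $n=2k+1$ and $a\le2k$.

**Proof.** The case $a=1$ is trivial, so let $a\ge2$.

*First formula: lower bound.* Let $k\le n\le2k+1$, $d=n-k$ and $t=\lfloor2d(1-1/a)\rfloor$. We may assume $t\ge1$, and then $t\le2d-1\le n$. Join $T_{a-1}(t)$ to an independent set $Z$ of size $n-t$. The resulting graph is $K_{a+1}$-free.

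Since $t/(a-1)\le2d-t$, the minimum degree of $T_{a-1}(t)$ is
$$t-\lceil t/(a-1)\rceil\ge2(t-d).$$
Orient $T_{a-1}(t)$ so that indegree and outdegree differ by at most one at each vertex, and direct all other edges towards $Z$. Each of the $t$ vertices outside $Z$ has outdegree at least $(t-d)+(n-t)=k$. This gives $t$ edge-disjoint stars.

*First formula: upper bound.* Let $n\le2k$. Take $t\ge1$ edge-disjoint stars in $K_n$ whose union is $K_{a+1}$-free, and let $L$ be their leave. We apply the Caro–Wei bound to a graph with a large clique, an idea from [1, Section 5].

All degrees in $K_n$ are less than $2k$, so the centres are distinct. The $r=n-t$ non-centres form a clique in $L$. Turán's theorem gives
$$t\le(1-1/a)\frac{n^2}{2k}\le(1-1/a)n,$$
so $r\ge m:=t/(a-1)$.

Put $x_v=\deg_L(v)+1$. Then $\sum x_v=n^2-2kt$ and $\sum1/x_v\le\alpha(L)\le a$. Also $x_v\ge r$ for each non-centre $v$. The function $x+m^2/x$ is at least $2m$ for $x>0$ and is increasing for $x\ge m$. Hence
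$$n^2-2kt+am^2\ge\sum_v\Big(x_v+\frac{m^2}{x_v}\Big)\ge2mt+r^2+m^2.$$
Thus $n^2-2kt\ge(n-t)^2+t^2/(a-1)$, which rearranges to $t\le2(n-k)(1-1/a)$.

If $n=2k+1$ and $a\le2k$, Turán's theorem gives
$$at\le(a-1)(2k+2)+\frac{a-1}{2k}.$$
By integrality the last term can be dropped, which gives the required bound.

*Second formula.* Let $n\ge2k$. The upper bound is Turán's theorem. For the lower bound, consider $T_a(n)$ on vertex set $V$. Put $e=\tau_a(n)$ and $t=\lfloor e/k\rfloor$, and let $e(U)$ count the edges inside $U\subseteq V$. Since $e/k\ge2e/n$, the integer $t$ is at least the minimum degree:
$$t\ge n-\lceil n/a\rceil.\tag{2}$$

It suffices to find $\gamma:V\to\mathbb Z_{\ge0}$ with total $t$ such that, writing $\gamma(U)=\sum_{v\in U}\gamma(v)$,
$$\frac{e(U)}e\le\frac{\gamma(U)}t\qquad\text{for all }U\subseteq V.\tag{3}$$
Indeed, each $W\subseteq V$ then meets $e-e(V\setminus W)\ge e\gamma(W)/t\ge k\gamma(W)$ edges. By Hall's theorem we can assign $k\gamma(v)$ incident edges to each vertex $v$, with no edge assigned twice. These edges form $t$ stars.

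**Case 1: $t\ge n$.** Choose $\gamma$ with total $t$ and values in $\{q,q+1\}$, where $q=\lfloor t/n\rfloor\ge1$. If $|U|=u\ge1$, then $\gamma(U)\ge qu$ and $\gamma(V\setminus U)\le2q(n-u)$. Therefore
$$\frac{\gamma(U)}t\ge\frac u{2n-u}\ge\frac{u(u+1)}{n(n+1)}.$$
The last inequality is equivalent to $(n-u)(n-u-1)\ge0$. Since $e(U)\le\tau_a(u)$, (3) will follow if $\tau_a(j)/(j(j+1))$ is nondecreasing in $j$.

In $T_a(j)$, the vertices of a fixed largest part have degree $\delta=j-\lceil j/a\rceil$. The other $\delta$ vertices have degree at most $\delta+1$. So $2\tau_a(j)\le(j+1)\delta$, and
$$\tau_a(j-1)=\tau_a(j)-\delta\le\frac{j-1}{j+1}\,\tau_a(j).$$
This is the required monotonicity.

**Case 2: $t<n$.** By (2), a largest part $V_1$ contains a set $Z$ of size $n-t$. Let $\gamma$ be $0$ on $Z$ and $1$ elsewhere. Let $\rho$ be the maximum of $e(U)/|U\setminus Z|$ over $U\supsetneq Z$, and take a largest set $U$ attaining it. We claim that $U=V$.

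Suppose not, and take any $v\notin U$ and any $x\in U\setminus Z$. By the choice of $U$, the vertex $v$ has fewer than $\rho$ neighbours in $U$. The vertex $x$ has at least $\rho$ neighbours in $U$, because $e(U\setminus\{x\})\le\rho(|U\setminus Z|-1)$. Writing $V(y)$ for the part containing $y$, we obtain
$$|U\cap V(v)|>|U\cap V(x)|\ge1.$$
As this holds for every $x\in U\setminus Z$, the part $V(v)$ meets $U$ but not $U\setminus Z$. So $V(v)=V_1$ and $U\cap V_1=Z$. As this holds for every $v\notin U$, all other parts lie in $U$. Consequently $|V(x)|<|Z|<|V_1|$. This is impossible, since part sizes differ by at most one.

Thus $\rho=e/t$. For every $U'\subseteq V$ we now have $e(U')\le e(U'\cup Z)\le(e/t)\gamma(U')$, which is (3). ∎

**Corollary 5.** The maximum of $|\mathcal D|-\alpha(L)$, over partial $k$-star decompositions $\mathcal D$ of $K_n$ with leave $L$, is $g(n)$.

**Proof.** The number $\alpha(L)$ is the clique number of the complement of $L$. So the maximum equals $\max_{a\ge1}(p(n,a)-a)$. This is $-1$ for $n\le k$, and it is the third formula for $g$ when $n\ge2k$.

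For $k<n\le2k$, put $q=2(n-k)$. The maximum is
$$q-\min_{a\ge1}\big(a+\lceil q/a\rceil\big)=q-\lceil2\sqrt q\,\rceil.$$
The equality holds because positive integers with sum $c$ and product at least $q$ exist exactly when $\lfloor c^2/4\rfloor\ge q$.

The same calculation applies for $n=2k+1$. There the values $a\ge2k+1$ are irrelevant: both $p(n,a)-a$ and $q-\lceil q/a\rceil-a$ are at most $0$ for such $a$, whereas $a=2$ gives $k-1$. ∎

## 4. Adding at least $k$ vertices

**Proposition 6.** Let $N$ be admissible.

(a) If $g(n)>h(N)$, some nonempty partial decomposition of $K_n$ embeds in no $K_M$ with $M<N^+$. In particular, $f(k)\ge N^+-\nu(N)$.

(b) If $g(n)\le h(N)$ and $N\ge n+k$, every partial decomposition of $K_n$ embeds in $K_N$.

**Proof.** (a) We use the obstruction of [1, Lemma 10], which goes back to Caro and Roditty. Choose $\mathcal D$ with $|\mathcal D|-\alpha(L)=g(n)$. It is nonempty because $g(n)\ge0$.

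Suppose that $\mathcal D$ embeds in $K_M$. By (A), $M$ is admissible. The embedding has $\binom M2/k-|\mathcal D|$ new stars. The vertices that are not centres of new stars are independent in $L\vee K_{M-n}$, which has independence number $\alpha(L)$. Thus
$$\alpha(L)\ge M-\frac1k\binom M2+|\mathcal D|.$$
So $h(M)\ge g(n)>h(N)$, and hence $M\ge N^+$.

(b) If $n\le k$, the partial decomposition is empty and (A) applies. Otherwise extend it to a maximal partial decomposition $\mathcal D$ of $K_n$. Its leave $L$ has maximum degree at most $k-1$, and $|\mathcal D|-\alpha(L)\le g(n)\le h(N)$. Now apply (C) with $s=N-n$. ∎

We next record some estimates for $\nu$. By Turán's theorem and (1),
$$2k\big(p(n,a)-a\big)\le n^2-\frac{n^2}a-2ka\le n^2-2n\sqrt{2k}.$$
It follows that
$$2k\,g(n)\le n^2-2n\sqrt{2k},\qquad \nu(N)\ge\sqrt{2k}+\sqrt{2k(h(N)+2)}.\tag{4}$$

For an integer $d\ge1$, the inequality $2d-\lceil\sqrt{8d}\,\rceil\ge h(N)+1$ is equivalent to $(\sqrt{2d}-1)^2\ge h(N)+2$. Therefore
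$$\nu(N)=k+\left\lceil\frac{h(N)+3}2+\sqrt{h(N)+2}\right\rceil\quad\text{whenever either side is at most }2k+1.\tag{5}$$
In particular, $\nu(2k+1)=k+3$.

**Lemma 7.** Let $x=\sqrt{2k}+\sqrt{8k^2+6k}$. Then $\lceil x\rceil\le\nu(4k+1)\le\lceil x\rceil+1$.

**Proof.** Since $h(4k+1)=4k+1$, the lower bound is (4). For the upper bound, put $n=\lceil x\rceil+1$ and $a=\lceil n/\sqrt{2k}\rceil$. Then $2k\le n\le6k$, $a\le n$ and $(n-\sqrt{2k})^2\ge8k^2+11k$. By (1),
$$2\big(\tau_a(n)-ka\big)\ge(n-\sqrt{2k})^2-4k-\frac a4\ge2k(4k+2).$$
So $g(n)\ge4k+2$. ∎

**Lemma 8.** Every admissible $N$ satisfies $N-\nu(N)<\frac54k-1$.

**Proof.** Put $n=\nu(N)$. Since $g(n)\ge0$, we have $n\ge k+2$.

If $n\le2k$, then $h(N)+1\le g(n)\le2(n-k)-4$. Hence
$$N-n\le\frac{N(6k+1-N)}{4k}-k-\frac52\le\frac{(6k+1)^2}{16k}-k-\frac52<\frac54k-1.$$

If $n>2k$ and $N-n\ge\frac54k-1$, then
$$
\begin{aligned}
2k(h(N)+2)&=(N-k-\tfrac12)^2-k^2+3k-\tfrac14\\
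&\ge(n-\tfrac32+\tfrac k4)^2-k^2+3k-\tfrac14\\
&>(n-\tfrac32)^2>(n-\sqrt{2k})^2.
\end{aligned}
$$
This contradicts (4). ∎

**Lemma 9.** If $N$ is admissible, $N\ge n+k$ and $g(n)>h(N)$, then $N^+-n\le B(k)$.

**Proof.** Suppose first that $n\ge2k+P$. For some $a$ we have
$$\tau_a(n)\ge\binom N2-kN+k(a+1).$$
Decreasing both $n$ and $N$ by one decreases the left side by at most $n-1$. It decreases the right side by $N-1-k\ge n-1$. So the inequality persists, and after $P$ steps we get $g(n-P)>h(N-P)$. Here $N-P$ is admissible and $(N-P)^+=N^+-P$.

By repeating this reduction, we may assume that $n<2k+P$. Then (4) gives
$$N(N-2k-1)=2k\,h(N)<n^2<(2k+P)^2.$$
This forces $N<5k$ if $P=k$, and $N<6k$ if $P=2k$. So $N<4k+P$, and $N^+-n\le N^+-\nu(N)\le B(k)$. ∎

## 5. Adding fewer than $k$ vertices

Obstructions of the following kind appear in [1, Lemmas 9 and 16] for particular residue classes of $n$. We need them in every residue class.

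**Lemma 10.** If $k\notin\{2,4,6\}$ and $n\ge2k+6$, some partial decomposition of $K_n$ embeds in no $K_{n+s}$ with $s\le k-1$.

**Proof.** Define a graph $L$ of order $n$ as follows. It has $m$ components that are single edges. If $k$ is even, it also has one component $Q$ isomorphic to $K_4$ minus an edge. All other vertices are isolated. Choose $m\in\{1,\dots,k\}$ so that $e(L)\equiv\binom n2\pmod k$. The complement of $L$ has minimum degree at least $n-4\ge n/2+k-1$, so $L$ is a leave by (B).

Suppose that $L\vee K_s$ has an orientation with all outdegrees divisible by $k$, where $s\le k-1$. Let $S$ be the set of new vertices. The tail of an isolated edge of $L$ has degree $s+1$ and positive outdegree. So $s=k-1$, and all edges at this tail point away from it. The heads of the isolated edges and the isolated vertices of $L$ must have outdegree $0$. Thus all vertices of $S$ send the same number of edges to the components of $L$ of order at most two.

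*Suppose $k$ is odd.* The outdegrees in the tournament on $S$ are congruent modulo $k$ and lie in $\{0,\dots,k-2\}$. So they all equal their average $(k-2)/2$. This is not an integer, a contradiction.

*Suppose $k\ge8$ is even.* For $z\in S$, let $w(z)\le k+2$ be the number of edges from $z$ to $S\cup V(Q)$. These numbers are congruent modulo $k$. Each vertex of $Q$ has outdegree $0$ or $k$. If $c\le4$ of them have outdegree $k$, then
$$\sum_{z\in S}w(z)=\binom{k-1}2+4(k-1)+5-ck=(k-1)\Big(\frac k2-2\Big)+(5-c)k.$$
Since $|S|=k-1$ is invertible modulo $k$, each $w(z)$ is congruent to $k/2-2$. Since $c\le4$, some $z$ has $w(z)\ge3k/2-2$.

This forces $k=8$ and $w(z)=k+2$, so $z$ sends an edge to every other vertex of $S\cup V(Q)$. There can be only one such $z$, and hence $c=4$. But then each vertex of $Q$ sends at most $k-2$ edges to $S$, and so has outdegree at least $2$ inside $Q$. This requires eight edges in $Q$, which has only five. ∎

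Proposition 6 and Lemma 10 together give an exact version of [1, Theorem 3].

**Corollary 11.** Let $k\notin\{2,4,6\}$ and $n\ge2k+6$. Every partial $k$-star decomposition of $K_n$ embeds in $K_N$ if and only if $N$ is admissible, $N\ge n+k$ and $g(n)\le h(N)$.

The values $k=2$ and $k=4$ behave differently.

**Lemma 12.** If $k\in\{2,4\}$ and $n+k-1$ is admissible, every partial decomposition of $K_n$ embeds in $K_{n+k-1}$.

**Proof.** We may assume that the partial decomposition is maximal. Let $L$ be its leave, so $k\mid e(L\vee K_{k-1})$.

For $k=2$, orient $L$ arbitrarily. Orient the edges at the new vertex so that all old vertices have even outdegree. The new vertex then has even outdegree too.

For $k=4$, the graph $L$ has maximum degree at most $3$. Let $S$ be the set of three new vertices. Given an orientation of $L$, let a vertex of outdegree $0,1,2,3$ in $L$ receive $3,0,1,2$ edges from $S$, respectively. Its total outdegree is then divisible by $4$, whichever edges we choose. It suffices to make the three outdegrees on $S$ congruent modulo $4$, since their sum is divisible by $4$.

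If $L$ has at most one vertex of degree $3$, no component has more edges than vertices. So $L$ has an orientation with all outdegrees at most $1$. Use it, and orient the triangle on $S$ cyclically. The outdegrees on $S$ are then equal.

Otherwise, orient $L$ so that some vertex $u$ has outdegree $3$ and another vertex $v$ has outdegree $2$. Choose the tails of the edges from $S$ to $V(L)\setminus\{u,v\}$ in cyclic rotation. Up to order and an additive constant, these edges contribute $(0,0,0)$, $(1,0,0)$ or $(1,1,0)$ to the outdegrees on $S$.

The edges from $S$ to $\{u,v\}$ can contribute $(1,1,1)$ or any permutation of $(2,1,0)$. Independently, so can the triangle on $S$. The three cases are settled by
$$
\begin{aligned}
(0,0,0)+(1,1,1)+(1,1,1)&=(2,2,2),\\
(1,0,0)+(2,1,0)+(2,0,1)&=(5,1,1),\\
(1,1,0)+(2,1,0)+(1,2,0)&=(4,4,0).\qquad∎
\end{aligned}
$$

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** *Upper bound.* Let $\mathcal D$ be a partial decomposition of $K_n$. If $n=1$, take $s=0$. If $2\le n\le k$, then $\mathcal D$ is empty and embeds in $K_{2k}$, with $s\le2k-2$.

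Let $n>k$. Take the least admissible $M$ with $M\ge n+k$ and $h(M)\ge g(n)$. By Proposition 6(b), $\mathcal D$ embeds in $K_M$. Since $M>2k$, we have $M=N^+$ for some admissible $N$.

If $N\le n+k-1$, then $M-n\le\Gamma(k)+k-1$. Otherwise $g(n)>h(N)$ by the minimality of $M$, and Lemma 9 gives $M-n\le B(k)$. Thus, for every $k\ge2$ and $n>k$, there is an embedding with
$$s\le\max\{\Gamma(k)+k-1,\ B(k)\}.\tag{6}$$

*Lower bound.* The empty partial decomposition of $K_2$ gives $f(k)\ge2k-2$, by (A). Proposition 6(a) gives $f(k)\ge B(k)$.

For $k\notin\{2,4,6\}$, periodicity provides an admissible $N\ge3k+5$ with $N^+-N=\Gamma(k)$. Lemma 10 with $n=N-k+1$ gives $f(k)\ge N^+-n=\Gamma(k)+k-1$.

For $k=6$, the admissible residues modulo $12$ are $0,1,4,9$. So $\Gamma(6)+5=10=2k-2$, and the formula holds in this case too.

*The cases $k\in\{2,4\}$.* Here $\Gamma(k)=2k-1$, and $B(k)$ is a maximum over $N\in\{2k,2k+1,4k,4k+1\}$.

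- For $N=2k$ and $N=4k$, the term is less than $\frac54k\le3k-3$, by Lemma 8.
- For $N=2k+1$, the term is $4k-(k+3)=3k-3$.
- For $N=4k+1$, Lemma 7 bounds the term by $3$ when $k=2$ and by $8$ when $k=4$.

Hence $f(k)\ge B(k)=3k-3$.

In the upper bound argument, the case $N=n+k-1$ now gives an embedding in $K_N$ itself, by Lemma 12. The case $N\le n+k-2$ gives $M-n\le\Gamma(k)+k-2=3k-3$. So $f(k)=3k-3$. ∎

**Proof of Theorem 2.** Every $N\ge2k$ congruent to $0$ or $1$ modulo $P$ is admissible. If $k$ is a prime power, there are no other admissible integers. So $\Gamma(k)\le P-1$, with equality for prime powers.

Consider a term $N^+-\nu(N)$ of $B(k)$. If $P\mid N$, then $N^+=N+1$. By Lemma 8 the term is an integer less than $\frac54k$, and hence at most $2k-2$. Otherwise $jP+1\le N<N^+\le(j+1)P$ for some $j$, and the term is at most
$$b_j:=(j+1)P-\nu(jP+1).$$
For prime powers it equals $b_j$.

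(a) The relevant indices are $j=2,3,4$. We have $b_2=2k-3$. Put
$$R=\frac{9k-7}4-\sqrt{\frac{3k+5}2}.$$
Since $h(3k+1)=(3k+1)/2$, equation (5) gives
$$\max\{2k-2,b_3\}=\max\{2k-2,\lfloor R\rfloor\}.$$
For $k\ge3$ we have $\sqrt{8k^2+6k}\ge2\sqrt2\,k+1$, so Lemma 7 gives
$$b_4\le(5-2\sqrt2)k-1-\sqrt{2k}.$$
For $k\in\{3,5,7,9\}$ this is at most $2k-2$. For $k\ge11$ it is at most $R$, because $(2\sqrt2-\frac{11}4)k\ge\frac34$ and $2k\ge(3k+5)/2$. Part (a) now follows from Theorem 1.

(b) The relevant values are $b_1=3k-3$ and $b_2=6k-\nu(4k+1)$. Also $\Gamma(k)+k-1\le3k-2$, with equality for powers of $2$. Apply Theorem 1 and Lemma 7. ∎

For example, $f(k)=2k-2$ for every odd $k\le29$, while $f(31)=61$.

## 7. Proof of Theorem 3

**(a)** Lemma 8 gives $B(k)<\Gamma(k)+\frac54k-1$, so the upper bound follows from (6).

For the lower bound, let $N$ be the largest admissible integer below $3k$. Then $N^+\ge3k$ and $h(N)\le\frac32k$. For large $k$, (5) gives $\nu(N)\le\frac74k+O(\sqrt k)$. Now apply Proposition 6(a).

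**(b)** Kowalski and Soundararajan [7] proved general equidistribution results for sets of residues built by the Chinese remainder theorem. For the bound needed here, we argue directly with Brun's pure sieve.

Consider the set
$$I_k=\{x/(2k):x\in\mathbb Z,\ x(x-1)\equiv0\pmod{2k}\}\subseteq\mathbb R/\mathbb Z.$$
Its longest gap has length $\Gamma(k)/(2k)$.

Suppose that an odd prime $p$ divides $k$ exactly once. Define $\theta_p(k)=b/p$, where $b\in\{1,\dots,p-1\}$ is the inverse of $2k/p$ modulo $p$. The integer $2k\theta_p(k)$ is $1$ modulo $p$ and $0$ modulo $2k/p$. A sum of such integers over distinct primes is therefore $0$ or $1$ modulo each prime power dividing $2k$. Hence **every subset sum of the numbers $\theta_p(k)$ lies in $I_k$**.

Fix $\varepsilon\in(0,\frac12)$. Choose a finite union $J\subset(0,1)$ of closed intervals, of total length $\lambda\ge1-\varepsilon$, that contains no rational with denominator at most $2/\eta$.

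*Claim.* There is an integer $C$ such that the subset sums of any list of $C$ elements of $J$ leave only gaps shorter than $\eta/2$ in $\mathbb R/\mathbb Z$.

To see this, let $\theta\in J$. Its nonnegative multiples are dense or form a subgroup of order greater than $2/\eta$. So for some $r_\theta\ge1$, the points $0,\theta,\dots,r_\theta\theta$ leave only gaps shorter than $\eta/2$. By continuity, the same holds for the partial sums of any $r_\theta$ elements of a suitable open neighbourhood of $\theta$. Finitely many of these neighbourhoods cover $J$. Take $C$ to be the sum of the corresponding $r_\theta$. The claim follows by the pigeonhole principle.

For an odd prime $p$, let $A_p$ be the set of $k$ such that $p$ divides $k$ exactly once and $\theta_p(k)\in J$. It is a union of $c_p$ residue classes modulo $p^2$, where $c_p\le p$ and $c_p=\lambda p+O(1)$. If $\Gamma(k)>\eta k$, the claim shows that $k$ lies in fewer than $C$ of the sets $A_p$.

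Put $\ell=2\lceil5\log\log X\rceil$ and $z=X^{1/(4\ell)}$. The number of $k\le X$ with $\Gamma(k)>\eta k$ is at most $\varepsilon^{-C}\Sigma$, where
$$\Sigma=\sum_{k\le X}\ \prod_{2<p\le z}\big(1-(1-\varepsilon)\mathbf 1_{A_p}(k)\big).$$

For numbers $x_p\in[0,1]$ with elementary symmetric functions $\sigma_j$, the Bonferroni inequalities give, as $\ell$ is even,
$$\prod_p(1-x_p)\le\sum_{j=0}^{\ell}(-1)^j\sigma_j\le\prod_p(1-x_p)+\sigma_{\ell+1}.\tag{7}$$
Apply the first inequality to each summand of $\Sigma$. By the Chinese remainder theorem, the number of $k\le X$ lying in $j$ specified sets $A_p$ with $p\le z$ is $X\prod c_p/p^2$, with error at most $\prod c_p\le z^j$. The total error is at most $\sum_{j\le\ell}z^{2j}\le2\sqrt X$ for large $X$.

Now apply the second inequality of (7) to the numbers $y_p=(1-\varepsilon)c_p/p^2$. With $Y=\sum_{2<p\le z}y_p$, we obtain
$$\Sigma\le X\Big(\exp(-Y)+\frac{Y^{\ell+1}}{(\ell+1)!}\Big)+2\sqrt X.$$
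Mertens' estimate $\sum_{p\le z}1/p=\log\log z+O(1)$ gives
$$Y=\big((1-\varepsilon)\lambda+o(1)\big)\log\log X.$$
For large $X$ we therefore have $Y\le\ell/10$, and so
$$\frac{Y^{\ell+1}}{(\ell+1)!}\le(\mathrm e/10)^{\ell+1}\le(\log X)^{-10}.$$
Since $(1-\varepsilon)\lambda>1-2\varepsilon$, it follows that $\varepsilon^{-C}\Sigma\le X/(\log X)^{1-2\varepsilon}$ for large $X$. As $\varepsilon$ was arbitrary, (b) follows.

**(c)** If $\Gamma(k)\le\frac34k$, part (a) gives $s<2k-1$ whenever $n>k$. The orders $n\le k$ need at most $2k-2$ new vertices, and $n=2$ needs exactly that many. So $f(k)=2k-2$.

By (b), at most $X/(\log X)^{1-o(1)}$ integers $k\le X$ have $f(k)\ne2k-2$. Conversely, for $k\ge3$, the inequality
$$\frac{9k-7}4-\sqrt{\frac{3k+5}2}\ge2k-1$$
is equivalent to $(k-31)(k+1)\ge0$. By Theorem 2(a), every prime $k\ge31$ therefore has $f(k)>2k-2$. There are $(1+o(1))X/\log X$ such primes up to $X$, which gives the matching lower bound. ∎

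## References

Numbered results of [1] refer to the supplied arXiv version. Other bibliographic details are from memory.

1. A. De Vas Gunasekara and D. Horsley, *Smaller embeddings of partial $k$-star decompositions*, arXiv (2021); Electron. J. Combin. 30 (2023).
2. D. G. Hoffman and D. Roberts, *Embedding partial $k$-star designs*, J. Combin. Des. 22 (2014).
3. M. Noble and S. N. Richardson, *Balls, bins, and embeddings of partial $k$-star designs*, Discrete Math. 342 (2019).
4. M. Tarsi, *Decomposition of complete multigraphs into stars*, Discrete Math. 26 (1979).
5. M. Tarsi, *On the decomposition of a graph into stars*, Discrete Math. 36 (1981).
6. S. Yamamoto, H. Ikeda, S. Shige-eda, K. Ushio and N. Hamada, *On claw-decomposition of complete graphs and complete bigraphs*, Hiroshima Math. J. 5 (1975).
7. E. Kowalski and K. Soundararajan, *Equidistribution from the Chinese Remainder Theorem*, Adv. Math. 385 (2021).
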